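\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\mathrm{ep}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{The Gallavotti--Cohen fluctuation theorem for fractional SDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entropy production of a stationary SDE driven by an additive fractional Brownian motion. The drift is a contractive, bounded perturbation of a harmonic force, and the perturbation vanishes at infinity when the Hurst parameter $H$ exceeds $1/2$. First, we prove for every $H\in(0,1)$ that the entropy production satisfies a large deviation principle on the whole real line, with a convex rate function that has the Gallavotti--Cohen symmetry $I(-s)=I(s)+s$. Then we describe this function. For $H\neq 1/2$ and a nonlinear drift, the mean entropy production rate $\ep$ is positive. It is the only zero of $I$ when $H<1/2$, whereas $I$ vanishes on the whole interval $[0,\ep]$ when $H>1/2$.

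The proofs combine an exact time reversal identity relative to the fractional Ornstein--Uhlenbeck process, a superexponential approximation by ergodic means, and a multiscale entropy argument for Gaussian processes with unbounded spectral density.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60F10, 60G22, 60H10, 82C31.

\section{Introduction}

Let $W$ be a two-sided Brownian motion in $\R^d$ and let $B$ be the fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$,
\begin{align*}
B_t=\frac{1}{\Gamma(H+\frac12)}\int_\R\Big((t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\Big)\diff W_s .
\end{align*}
We are interested in the stationary solution of
\begin{align}\label{eq:sde}
\diff X_t=b(X_t)\diff t+\diff B_t,\qquad b(x)=-Ax+f(x),
\end{align}
where $A$ is symmetric and positive definite and $f$ is bounded. For $H\ne\frac12$, the friction in \eqref{eq:sde} is instantaneous while the noise has memory, so the equation describes a particle in a bath that is out of equilibrium. The irreversibility of such a system is measured by its entropy production $S_T$ over $[0,T]$. The fluctuation theorem is the statement that $S_T/T$ satisfies a large deviation principle whose rate function obeys
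\begin{align}\label{eq:GC}
I(-s)=I(s)+s .
\end{align}
It has been obtained in several settings: in \cite{GC}, for reversible hyperbolic dynamical systems; in \cite{Kurchan,LS}, for Markov processes; in \cite{RT,JPS}, for networks of oscillators with a finite-dimensional Markovian description; and in \cite{CJPS}, for measures on sequences over a finite alphabet that satisfy decoupling inequalities.

For Langevin equations with coloured Gaussian noise, Zamponi, Bonetto, Cugliandolo and Kurchan \cite{ZBCK} identified the entropy production as the work of the force, weighted at each frequency by an inverse effective temperature. They derived \eqref{eq:GC} by a path integral computation, for short-range kernels and on the assumption that the limiting cumulant generating function exists. Concerning fractional noise, in \cite{CK} work fluctuations are computed in exactly solvable Gaussian models; in \cite{KKK} the ratio of forward and backward path weights and an integral fluctuation relation are derived on finite time intervals; in \cite{MS} the action of a path in an anharmonic potential is observed to change under time reversal; and in \cite{DS} the time reversal of a drifted fBm is constructed for $H>\frac12$. To our knowledge, the fluctuation theorem had not been proved for any nonlinear equation driven by an fBm with $H\neq\frac12$.

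\medskip

In this paper, we prove it for \eqref{eq:sde} and for every $H$, assuming that $b$ is contractive and, when $H>\frac12$, that $f$ vanishes at infinity. The noise $\dot B$ has spectral density $|\omega|^{1-2H}$. Let $\Lambda$ be the Fourier multiplier with symbol $|\omega|^{2H-1}$. Up to boundary terms, which include the whole contribution of the harmonic force, the functional of \cite{ZBCK} reads
\begin{align}\label{eq:formal}
S_T=2\int_0^T f(X_t)\circ(\Lambda\dot X)_t\diff t .
\end{align}
This Stratonovich-type integral is constructed in Proposition \ref{prop:construction}. For $H=\frac12$ it is the action functional of \cite{LS}, again up to a boundary term. Theorem \ref{thm:GC} states that $S_T/T$ satisfies a large deviation principle at speed $T$, with a good convex rate function for which \eqref{eq:GC} holds on all of $\R$.

Let us describe the method. We compare $X$ with the solution $X^T$ of the equation in which $f$ acts only during $[0,T]$. The law of $X^T$ on the whole time axis is equivalent to that of the stationary fractional Ornstein--Uhlenbeck (OU) process $U$, which is reversible. As a result, \eqref{eq:formal} evaluated along $X^T$ is exactly a log-likelihood ratio between a law and its time reversal (Proposition \ref{prop:exact}). This is a transient relation in the spirit of \cite{ES}, and it yields the symmetry once the large deviation principle is known. For the latter, we approximate both functionals by the same bounded ergodic means of $U$. Comparison with the fractional OU process is a known tool for dissipative equations, see \cite{Hairer}, and \cite{HR} for its use on ergodic means.

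When $H\le\frac12$, the spectral density of $U$ is continuous and the approximation by finitely dependent processes of \cite{DV} applies (see also \cite{BD}). When $H>\frac12$ the density is unbounded. Slow displacements of arbitrary size are then free at speed $T$, and the empirical measure of $U$ is not exponentially tight. We handle this by selecting a frequency near which the tilted law has little entropy, and truncating the part of the path below that frequency (Proposition \ref{prop:laplace}).

\medskip

In the second part of the paper, we study the shape of $I$. Theorem \ref{thm:positive} shows that the mean rate $\ep=\lim_T\EE S_T/T$ is positive whenever $H\ne\frac12$ and $f$ is not constant, even if $b$ is a gradient. For exponentially correlated noise, where the system is Markovian in an enlarged space, this effect of anharmonicity was found in \cite{Fodor,Bonilla}. Theorem \ref{thm:shape} then exhibits a transition at $H=\frac12$:
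\begin{align*}
\{I=0\}=\{\ep\}\quad\text{if }H\le\tfrac12,\qquad\qquad I(s)=\max(-s,0)\ \text{ on }[-\ep,\ep]\quad\text{if }H>\tfrac12 .
\end{align*}
In the second case, every rate in $[0,\ep)$ is observed with a probability whose logarithm is of exact order $-T^{2-2H}$.

\paragraph{Application to testing the direction of time.}
Suppose that a recording of $X^T$ is played either forwards or backwards, and that one has to decide which. The smallest probability of error is $e^{-I(0)T+o(T)}$, see Corollary \ref{cor:test}. For a nonlinear drift, it thus decays exponentially when $H<\frac12$. When $H>\frac12$ it does not, although the relative entropy between the two hypotheses grows linearly in $T$.

\paragraph{Organisation of the paper.}
Section \ref{sec:ep} contains the construction of $S_T$, the time reversal identity and the approximation by ergodic means. The fluctuation theorem is stated and proved in Section \ref{sec:GC}. The zeros of the rate function and the positivity of $\ep$ are treated in Section \ref{sec:shape}.

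\paragraph{Notations.}
The letters $c,C$ stand for positive constants that do not depend on $T\geq1$ and whose values vary between occurrences. We write $\check x_t=x_{-t}$, $(\vartheta x)_t=x_{T-t}$ and $k\star x(t)=\int k(u)x_{t+u}\diff u$. The projection onto the closed centred ball of radius $K$ in $\R^d$ is $\tau_K$, and $\Ent(\cdot|\cdot)$ is the relative entropy. A process has spectral density $\sigma$ if its covariance is $\frac1{2\pi}\int e^{i\omega t}\sigma(\omega)\diff\omega$. Our $\R^d$-valued Gaussian processes are centred with independent coordinates, and their spectral densities are understood coordinatewise.

\section{The entropy production and its approximations}\label{sec:ep}

\subsection{Setting and Gaussian estimates}

The following assumptions hold throughout. The matrix $A$ is symmetric and positive definite. The function $f$ is $\mathcal C^2$, and it is bounded together with its first two derivatives. There is $\kappa>0$ such that
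\begin{align}\label{eq:contractive}
(b(x)-b(y))\cdot(x-y)\le-\kappa|x-y|^2,\qquad x,y\in\R^d,
\end{align}
and
\begin{align}\label{eq:decay}
\text{if } H>\tfrac12,\qquad |f(x)|+|Df(x)|\longrightarrow0\quad\text{as }|x|\to\infty .
\end{align}
We do not assume that $f$ is a gradient. After an orthogonal change of coordinates, $A=\mathrm{diag}(a_1,\dots,a_d)$.

The stationary fractional OU process $U_t=\int_{-\infty}^te^{-A(t-s)}\diff B_s$ (see \cite{CKM}) has spectral density
\begin{align*}
\sigma(\omega)=\frac{|\omega|^{1-2H}}{a_i^2+\omega^2}
\end{align*}
in its $i$-th coordinate. Its law $R$ on $\mathcal C(\R;\R^d)$ is invariant under $\vartheta$.

For a continuous path $y$, the equation $\dot G=-AG+f(y+G)$ has a unique bounded solution $G[y]$ on $\R$. Indeed, the solutions started from $0$ at time $-n$ stay in the ball of radius $r_0=\|f\|_\infty/\min_i a_i$, and by \eqref{eq:contractive} any two solutions approach each other at rate $\kappa$. The stationary solution of \eqref{eq:sde} is
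\[X=U+G[U].\]
Let $X^T$ be equal to $U$ on $(-\infty,0]$ and solve $\diff X^T_t=(-AX^T_t+\one_{[0,T]}(t)f(X^T_t))\diff t+\diff B_t$. Both $X-U$ and $X^T-U$ are bounded by $r_0$ and Lipschitz with a deterministic constant, and
\begin{align}\label{eq:close}
|X_t-X^T_t|\le r_0e^{-\kappa t},\qquad t\in[0,T].
\end{align}

Write $N=\dot B$. Its Cameron--Martin space $\cH$ has the inner product
\[\langle v,w\rangle=\frac1{2\pi}\int\hat v\cdot\overline{\hat w}\,|\omega|^{2H-1}\diff\omega,\]
with norm $\|\cdot\|$. The causal operator $\partial^{H-1/2}$ with symbol $(i\omega)^{H-1/2}$ is an isometry from $\cH$ to $L^2(\R)$. For an adapted process $v$ supported in a fixed bounded interval and such that $\EE\|v\|^2<\infty$, we define the It\^o integral $\delta(v)=\int\partial^{H-1/2}v\cdot\diff W$. Its Skorokhod extension \cite[Section 1.3]{Nualart} is also denoted by $\delta$. The exponential supermartingale inequality and the Cauchy--Schwarz inequality give
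\begin{align}\label{eq:ito}
\EE e^{\lambda|\delta(v)|}\le2\big(\EE e^{2\lambda^2\|v\|^2}\big)^{1/2},\qquad\lambda>0 .
\end{align}
If $\EE e^{\|v\|^2/2}<\infty$, Girsanov's theorem shows that under $e^{\delta(v)-\|v\|^2/2}\,\PP$, the process $N-v$ has the law that $N$ has under $\PP$.

The errors in this section will be controlled by the quantity
\begin{align*}
\Xi_T(u)=\int_0^T\Big(1+\frac{|U_{t+u}-U_t|^2}{|u|^{2H}}\Big)\diff t,\qquad u\neq0 .
\end{align*}
Since $1\wedge|u|\le|u|^H$, we have for $x\in\{U,X,X^T\}$ that
\begin{align}\label{eq:incr}
\int_0^T|x_{t+u}-x_t|^p\diff t\le C|u|^{pH}\,\Xi_T(u),\qquad p=1,2 .
\end{align}

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(i)]
\item Let $Y$ be a stationary Gaussian process with spectral density bounded by $M$. For $0\le\lambda\le\frac1{4M}$,
\[\log\EE\exp\Big(\lambda\int_0^T|Y_t|^2\diff t\Big)\le2\lambda T\,\EE|Y_0|^2 .\]
\item For any positive measure $m$ on $\R\setminus\{0\}$ of total mass $|m|\le c$,
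\[\log\EE\exp\Big(\int\Xi_T\diff m\Big)\le C|m|T .\]
\end{enumerate}
\end{lemma}

\begin{proof}
The covariance operator of $Y$ on $L^2(0,T)$ has norm at most $M$ and trace $T\EE|Y_0|^2$. Diagonalising it and using $-\frac12\log(1-2x)\le2x$ on $[0,\frac14]$ gives $(i)$.

The process $t\mapsto|u|^{-H}(U_{t+u}-U_t)$ has variance at most $\EE|B_1|^2$. Since $|e^{i\omega u}-1|^2\le4|\omega u|^{2H}$, its spectral density is at most $4|\omega|/(a_i^2+\omega^2)\le C$. Hence $(ii)$ follows from $(i)$ and Jensen's inequality for the probability measure $m/|m|$.
\end{proof}

For $\varphi\in\mathcal C_c^\infty(\R)$, the function $\Lambda\varphi$ is smooth and bounded. Outside the support of $\varphi$ it is given by
\begin{align}\label{eq:kernel}
\Lambda\varphi(u)=c_H\int|u-r|^{-2H}\varphi(r)\diff r ,
\end{align}
where the real constant $c_H$ vanishes only for $H=\frac12$. If $\int\varphi=0$, then $\Lambda\varphi(u)=O(|u|^{-1-2H})$, and $\int\Lambda\varphi=0$ because the Fourier transform vanishes at the origin. In that case, scaling gives
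\begin{align}\label{eq:scaling}
\int|\Lambda\varphi_n(u)|\,|u|^H\diff u=C_\varphi\,\varepsilon_n^2,\qquad\text{where }\ \varphi_n:=2^n\varphi(2^n\cdot),\quad\varepsilon_n:=2^{-n(1-H)/2}.
\end{align}
We fix a nonnegative $\psi\in\mathcal C_c^\infty((0,1))$ of integral $1$ and set $g=\psi_1-\psi$, so that $g_n=\psi_{n+1}-\psi_n$.

\begin{lemma}\label{lem:CM}
Let $v$ be a process supported in $[0,T]$ such that $|v|\le C_0$ and $\|v(\cdot+u)-v\|_{L^1}\le C_0|u|^H\Xi_T(u)$ for all $u\neq0$. Then, with constants that depend on $C_0$ but not on $n$,
\[\log\EE\exp\big(c\,\varepsilon_n^{-2}\|g_n*v\|^2\big)\le CT .\]
Moreover $v\in\cH$ almost surely, and $\EE e^{\lambda\|v\|^2}<\infty$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\varphi=g*\check g$. By Plancherel's identity and $\int\Lambda\varphi_n=0$,
\begin{align}\label{eq:plancherel}
\|g_n*v\|^2=-\frac12\int\Lambda\varphi_n(u)\,\|v(\cdot+u)-v\|_{L^2}^2\diff u .
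\end{align}
This is at most $C_0^2\int|\Lambda\varphi_n(u)||u|^H\Xi_T(u)\diff u$, so the first claim follows from \eqref{eq:scaling} and Lemma \ref{lem:gauss}$(ii)$.

Next, write $v=\psi_n*v+\sum_{j\ge n}g_j*v$. The norm of the first term has a deterministic bound. By convexity, with weights proportional to $\varepsilon_j$,
\[\EE\exp\Big(c\,\Big(\sum_{j\ge n}\varepsilon_j\Big)^{-2}\Big(\sum_{j\ge n}\|g_j*v\|\Big)^2\Big)\le e^{CT}.\]
Taking $n$ large gives the second claim.
\end{proof}

The lemma applies to $v=\one_{[0,T]}f(x)$ for $x\in\{U,X,X^T\}$, with $C_0$ independent of $T$. This follows from \eqref{eq:incr}, as the indicator contributes at most $C(|u|\wedge T)\le C|u|^HT$.

\subsection{Construction of the entropy production}

For $\varphi\in\mathcal C_c^\infty(\R)$, set
\begin{align*}
D_\varphi x=-(\Lambda\varphi')\star x,\qquad Z_\varphi(t)=\int\partial^{H-1/2}\varphi(s-t)\diff W_s .
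\end{align*}
Thus $D_\varphi x$ and $Z_\varphi$ are the averages of $\Lambda\dot x$ and $\Lambda N$ against the translates of $\varphi$. From $N=\dot U+AU$ we get
\begin{align}\label{eq:Z}
Z_\varphi=D_\varphi U+A\,(\Lambda\varphi)\star U .
\end{align}
The last term is a spectral integral, which is well defined because $\int|\hat\varphi|^2|\omega|^{4H-2}\sigma<\infty$. It is an ordinary integral when $\int\varphi=0$. If $\varphi$ is supported in $(0,\infty)$ and $v$ is adapted, bounded and supported in $[0,T]$, the stochastic Fubini theorem gives
\begin{align}\label{eq:fubini}
\int_0^Tv_t\cdot Z_\varphi(t)\diff t=\delta(\varphi*v).
\end{align}
We define \eqref{eq:formal} as a forward integral plus its Stratonovich correction, that is, as the limit of
\begin{align*}
S^n_T(x)=\int_0^T\Big(2f(x_t)\cdot D_{\psi_n}x(t)+\dv f(x_t)\Big)\diff t .
\end{align*}

\begin{proposition}\label{prop:construction}
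The limits $S_T=\lim_nS_T^n(X)$ and $\widetilde S_T=\lim_nS^n_T(X^T)$ exist almost surely. For $0\le\lambda\le c/\varepsilon_n$,
\begin{align}\label{eq:tail}
\log\EE\exp\big(\lambda|S_T-S^n_T(X)|\big)\le C\lambda\varepsilon_nT,
\end{align}
and the same bound holds for $\widetilde S_T-S_T^n(X^T)$.
\end{proposition}

\begin{proof}
Let $x$ be $X$ or $X^T$, let $v=\one_{[0,T]}f(x)$, and let $\beta=\dot x-N$ be the drift of $x$. Since $\int g_n=0$, identity \eqref{eq:Z} and an integration by parts on $x-U$ give $D_{g_n}x=Z_{g_n}+(\Lambda g_n)\star\beta$. By \eqref{eq:fubini},
\begin{align*}
S_T^{n+1}(x)-S_T^n(x)=2\delta(g_n*v)+2\int_0^Tv_t\cdot\int\Lambda g_n(u)(\beta_{t+u}-\beta_t)\diff u\diff t .
\end{align*}
The last term is at most $C\int|\Lambda g_n(u)||u|^H\Xi_T(u)\diff u$ in absolute value. We bound it with \eqref{eq:scaling} and Lemma \ref{lem:gauss}$(ii)$, and we bound the first term with \eqref{eq:ito} and Lemma \ref{lem:CM}. This yields
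\[\log\EE\exp\big(c\,\varepsilon_n^{-1}|S_T^{n+1}(x)-S_T^n(x)|\big)\le CT .\]
In particular the telescopic series converges almost surely. Summing by convexity as above gives \eqref{eq:tail} for $\lambda=c/\varepsilon_n$, with a smaller $c$. Jensen's inequality gives it for smaller $\lambda$.
\end{proof}

The same estimate, with $g$ replaced by the difference of two mollifiers, shows that the limits do not depend on $\psi$. For $H=\frac12$ one finds $S_T=2\int_0^Tf(X_t)\circ\diff X_t$.

\subsection{A time reversal identity}

Let $Q_T$ and $\check Q_T$ be the laws of $X^T$ and $\vartheta X^T$ on $\mathcal C(\R;\R^d)$.

\begin{proposition}\label{prop:exact}
The measures $Q_T$ and $\check Q_T$ are equivalent, and $\widetilde S_T=\log\frac{\diff Q_T}{\diff\check Q_T}(X^T)$. Consequently,
\begin{align}\label{eq:ES}
\EE\widetilde S_T=\Ent(Q_T|\check Q_T)=\Ent(\check Q_T|Q_T)\qquad\text{and}\qquad\EE e^{-\theta\widetilde S_T}=\EE e^{-(1-\theta)\widetilde S_T},\quad\theta\in\R .
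\end{align}
\end{proposition}

\begin{proof}
Let $v=\one_{[0,T]}f(U)$. Since $\sigma>0$ almost everywhere, $W$ is a measurable function of $U$. We may thus regard all random variables as functions of $U$ and compose them with $\vartheta$. By Lemma \ref{lem:CM} and Girsanov's theorem, $\diff Q_T/\diff R=\exp(\delta(v)-\frac12\|v\|^2)$. Both $R$ and $\|v\|$ are invariant under $\vartheta$, hence
\begin{align}\label{eq:ratio}
\log\frac{\diff Q_T}{\diff\check Q_T}=\delta(v)-\delta(v)\circ\vartheta .
\end{align}

We approximate $\delta(v)$ with the reflected mollifier. The covariance matrix of $U_t$ and $Z_{\check\psi_n}(t)$ is $J_n=\int e^{-Au}\psi_n(u)\diff u$, which tends to the identity. The product rule for the Skorokhod integral gives
\begin{align*}
\int_0^Tf(U_t)\cdot Z_{\check\psi_n}(t)\diff t=\delta(\check\psi_n*v)+\int_0^T\operatorname{Tr}\big(Df(U_t)J_n\big)\diff t .
\end{align*}
Let $w=\one_{[0,T]}Df(U)U^*$, where $U^*$ is an independent copy of $U$. For $\varphi\in\mathcal C_c^\infty(\R)$, the squared norm of $\varphi*v$ in the Malliavin--Sobolev space $\mathbb D^{1,2}(\cH)$ equals $\EE\|\varphi*v\|^2+\EE\|\varphi*w\|^2$. We have $\EE\|w(\cdot+u)-w\|^2_{L^2}\le CT|u|^H$. Hence \eqref{eq:plancherel} and \eqref{eq:scaling} give $\EE\|g_n*w\|^2\le CT\varepsilon_n^2$, and so $\EE\|w\|^2<\infty$. Convolution with $\check\psi_n$ is a contraction of $\cH$ that converges strongly to the identity. Therefore $\check\psi_n*v\to v$ in $\mathbb D^{1,2}(\cH)$, and in $L^2(\PP)$,
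\begin{align}\label{eq:backward}
\delta(v)=\lim_n\int_0^Tf(U_t)\cdot Z_{\check\psi_n}(t)\diff t-\int_0^T\dv f(U_t)\diff t .
\end{align}

Under time reversal, the first term in \eqref{eq:Z} changes sign and the second does not. More precisely,
\[Z_{\check\psi_n}(t)\circ\vartheta=\big(Z_{\psi_n}-2D_{\psi_n}U\big)(T-t).\]
Composing \eqref{eq:backward} with $\vartheta$ and using \eqref{eq:fubini}, we get
\[\delta(v)\circ\vartheta=\lim_n\big(\delta(\psi_n*v)-S^n_T(U)\big)=\delta(v)-\lim_nS_T^n(U).\]
So $S^n_T$ converges to \eqref{eq:ratio} in $R$-probability, and thus in $Q_T$-probability. Finally, \eqref{eq:ES} holds because $\vartheta$ exchanges $Q_T$ and $\check Q_T$ and changes the sign of \eqref{eq:ratio}.
\end{proof}

\subsection{Approximation by bounded ergodic means}

Given $K>0$ and $k\in\mathcal C^\infty_c(\R)$ with $\int k=0$, define for a continuous path $y$
\begin{align}\label{eq:A}
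\cA_T(y)=\int_0^T\Big(2f(x_t)\cdot\tau_K\big(k\star x(t)\big)+\dv f(x_t)\Big)\diff t,\qquad x=y+G[y].
\end{align}
Then $|\cA_T|\le CT$ and $\cA_{T+T'}(y)=\cA_T(y)+\cA_{T'}(y_{T+\cdot})$. From now on, constants may depend on $k$ and $K$.

\begin{proposition}\label{prop:approx}
For every $\lambda>0$, there exist $k$ and $K$ such that for all large $T$,
\begin{align}\label{eq:approx}
\EE\exp\big(\lambda|S_T-\cA_T(U)|\big)\le e^{T},\qquad\EE\exp\big(\lambda|\widetilde S_T-\cA_T(U)|\big)\le e^{T}.
\end{align}
\end{proposition}

\begin{proof}
Let $x$ be $X$ or $X^T$. We make three replacements. By H\"older's inequality, it suffices that each error $\mathcal E$ satisfies $\log\EE e^{3\lambda\mathcal E}\le T/2$.

First, we replace the limit by $S^n_T(x)$, which is allowed for large $n$ by \eqref{eq:tail}. Second, we replace the kernel $-\Lambda\psi_n'$ by some $k\in\mathcal C_c^\infty$ of integral zero. By \eqref{eq:incr}, the error is at most
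\[C\int|k+\Lambda\psi_n'|(u)\,|u|^H\,\Xi_T(u)\diff u,\]
and $\int|k+\Lambda\psi_n'|\,|u|^H\diff u$ can be made arbitrarily small. Third, we insert $\tau_K$. As $|z-\tau_Kz|\le|z|^2/K$, the error is at most $C_kK^{-1}\int|k(u)|\,\Xi_T(u)\diff u$. Lemma \ref{lem:gauss}$(ii)$ handles the last two errors.

For $x=X$ we have reached $\cA_T(U)$. For $x=X^T$ we have reached the same integral along $X^T$. By \eqref{eq:close}, it differs from $\cA_T(U)$ by at most a constant, since the integrand is bounded, Lipschitz and local.
\end{proof}

The next lemma is deterministic. For $p,q\in\R^d$, set
\[\rho(p,q)=\sup_{|z|\le r_0}\Big(|f(p+z)-f(q+z)|+|\dv f(p+z)-\dv f(q+z)|\Big).\]

\begin{lemma}\label{lem:stab}
For all continuous paths $y$ and $\tilde y$,
\begin{align}
|\cA_T(y)-\cA_T(\tilde y)|&\le C+C\int_0^T\Big(\rho(y_t,\tilde y_t)+1\wedge|k\star(y-\tilde y)(t)|\Big)\diff t\label{eq:stab1}\\
&\le C_1+C_1\int_0^T|y_t-\tilde y_t|\diff t .\label{eq:stab2}
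\end{align}
\end{lemma}

\begin{proof}
Let $G=G[y]$ and $\tilde G=G[\tilde y]$. The derivative of $G-\tilde G$ is
\[b(y+G)-b(y+\tilde G)+f(y+\tilde G)-f(\tilde y+\tilde G).\]
By \eqref{eq:contractive}, $\frac{\diff}{\diff t}|G-\tilde G|\le-\kappa|G-\tilde G|+\rho(y,\tilde y)$ almost everywhere. Hence
\[\kappa\int_0^T|G-\tilde G|\diff t\le2r_0+\int_0^T\rho(y,\tilde y)\diff t.\]
The integrands in \eqref{eq:A} differ by at most
\[C\big(\rho(y,\tilde y)+1\wedge|k\star(y-\tilde y)|+|G-\tilde G|+|k\star(G-\tilde G)|\big).\]
The times at which $k\star$ involves values outside $[0,T]$ contribute at most a constant. Both inequalities follow.
\end{proof}

In particular, the functional $\cA_T^\circ(y)=\inf_{\tilde y}\big(\cA_T(\tilde y)+C_1\int_0^T|y-\tilde y|\big)$ depends only on $y|_{[0,T]}$, is $C_1$-Lipschitz for the norm of $L^1(0,T)$, and satisfies $|\cA_T^\circ-\cA_T|\le C_1$.

\section{The fluctuation theorem}\label{sec:GC}

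\subsection{Statement of the result}

\begin{theorem}\label{thm:GC}
Let $H\in(0,1)$, and let $b$ satisfy the assumptions of Section \ref{sec:ep}. There is a convex function $I:\R\to[0,\infty]$ with compact sublevel sets such that for every Borel set $E\subset\R$,
\begin{align*}
-\inf_{\operatorname{int}E}I\le\liminf_{T\to\infty}\frac1T\log\PP\Big(\frac{S_T}T\in E\Big)\le\limsup_{T\to\infty}\frac1T\log\PP\Big(\frac{S_T}T\in E\Big)\le-\inf_{\overline E}I ,
\end{align*}
and
\[I(-s)=I(s)+s\qquad\text{for all }s\in\R .\]
For every $\theta\in\R$, the limit $e(\theta)=\lim_T\frac1T\log\EE e^{-\theta S_T}$ exists, is finite, and satisfies $e(\theta)=e(1-\theta)$. The same statements hold for $\widetilde S_T$, with the same $I$ and $e$.
\end{theorem}

\begin{remark}
In an unbounded state space, boundary terms with exponential tails can destroy \eqref{eq:GC} for large $|s|$, see \cite{vZC,ZBCK}. Here the relation holds on all of $\R$ because $f$ is bounded and the harmonic force is left out of \eqref{eq:formal}. Assumption \eqref{eq:contractive} is essential to Lemma \ref{lem:stab}, and our proof does not cover multi-well potentials.
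\end{remark}

\subsection{Laplace asymptotics of the ergodic means}

Let $\mathcal F$ be the set of bounded Lipschitz functions on $\R$. Consider the functionals $F\mapsto\sup(F-J)$ on $\mathcal F$, where $J$ is convex and $\inf J=0$. Let $\mathfrak C$ be the closure of this set of functionals for pointwise convergence. We call a family of real random variables $(\xi_T)$ \emph{regular} if
\[L_T(F;\xi)=\frac1T\log\EE\exp\big(TF(\xi_T/T)\big)\]
converges for each $F\in\mathcal F$, and if the limiting functional belongs to $\mathfrak C$. Splitting the expectation shows that
\begin{align}\label{eq:transfer}
\limsup_T\frac1T\log\PP(|\xi_T-\xi'_T|>\eta T)<-2\|F\|_\infty\ \Longrightarrow\ \limsup_T|L_T(F;\xi)-L_T(F;\xi')|\le\eta\operatorname{Lip}(F).
\end{align}
Hence $\xi$ is regular if, for every $\eta>0$, there is a regular $\xi'$ such that $\PP(|\xi_T-\xi'_T|>\eta T)\le e^{-T/\eta}$ for large $T$.

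\begin{lemma}\label{lem:bounded}
Let $Y$ be a continuous stationary Gaussian process whose spectral density is continuous on $\R$ and tends to $0$ at infinity. Then $\cA_T(Y)$ is regular.
\end{lemma}

\begin{proof}
Assume first that $Y$ has a finite range of dependence $\ell_0$. Cut $[0,T]$ into blocks of length $\ell$ separated by gaps of length $\ell_0$. The values of $\cA^\circ_\ell$ on the blocks are i.i.d.\ and bounded, so their sum is regular by the theorems of Cram\'er and Varadhan. It differs from $\cA_T(Y)$ by at most $C(\ell_0+1)T/\ell+C(\ell+\ell_0)$. Letting $\ell\to\infty$ proves the claim in this case.

In general, write $Y_t=\int q(t-s)\diff W_s$, where $\hat q$ is the square root of the spectral density. Since $\hat q\in L^2\cap\mathcal C_0$, there is $q_\eta\in\mathcal C_c^\infty$ with $\|\hat q-\hat q_\eta\|_{L^2}+\|\hat q-\hat q_\eta\|_\infty\le\eta$. The corresponding moving average $Y^\eta$ has finite range. Lemma \ref{lem:gauss}$(i)$ with $M=\eta^2$ gives
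\[\PP\Big(\int_0^T|Y_t-Y_t^\eta|^2\diff t>\eta T\Big)\le\exp\Big(-\frac T{4\eta}+CT\Big).\]
We conclude with \eqref{eq:stab2} and \eqref{eq:transfer}.
\end{proof}

\begin{proposition}\label{prop:laplace}
For every $H\in(0,1)$, the family $\cA_T(U)$ is regular.
\end{proposition}

\begin{proof}
For $H\le\frac12$ this is Lemma \ref{lem:bounded}. Let $H>\frac12$ and $\alpha=2H-1\in(0,1)$. We realise $U$ as a sum $\sum_{j\ge0}V_j$ of independent stationary Gaussian processes. Here $V_0$ has spectral density $\sigma\wedge1$, and $V_j$ has spectral density $\sigma\wedge2^j-\sigma\wedge2^{j-1}$ for $j\geq1$. The latter is at most $2^j$ and is supported in $\{|\omega|\le w_j\}$, with $w_j=C2^{-j/\alpha}$. In particular $\EE|V_j(0)|^2$ decays geometrically. Set
\[Y_n=\sum_{j\le n}V_j,\qquad R_n=\sum_{j>n}V_j .\]
The process $R_n$ is smooth, and $Y_n$ has spectral density $\sigma\wedge2^n$.

Fix $F\in\mathcal F$. Write $\Phi(y)=TF(\cA_T(y)/T)$ and $L_T(Y)=\frac1T\log\EE e^{\Phi(Y)}$. By Lemma \ref{lem:bounded}, $\ell_n=\lim_TL_T(Y_n)$ exists. Since $\mathfrak C$ is closed, it suffices to prove that $\lim_TL_T(U)=\lim_n\ell_n$.

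\paragraph{Step 1: Lower bound.}
By \eqref{eq:stab2}, independence and Jensen's inequality,
\[L_T(U)\ge L_T(Y_n)-C/T-C\big(\EE|R_n(0)|^2\big)^{1/2}.\]
The same inequality holds with $U$ replaced by $Y_{n'}$ for $n'>n$. So the bounded sequence $\ell_n$ converges, and $\liminf_TL_T(U)\ge\lim_n\ell_n$.

\paragraph{Step 2: Choice of a scale.}
Let $\nu$ be the probability measure proportional to $e^{\Phi(U)}\PP$. Then
\begin{align}\label{eq:gibbs}
TL_T(U)=\EE_\nu\Phi(U)-\Ent(\nu|\PP),\qquad\Ent(\nu|\PP)\le2\|F\|_\infty T .
\end{align}
Let $Th_j$ be the relative entropy of the law of $V_j$ under $\nu$ with respect to its law under $\PP$. As the $V_j$ are independent under $\PP$, we have $\sum_jh_j\le C$. Put
\[p_j^2=h_j+2^{-j}\EE|V_j(0)|^2,\qquad [Y]^2=\frac1T\,\EE_\nu\int_0^T|Y_t|^2\diff t.\]
We apply the entropy inequality and Lemma \ref{lem:gauss}$(i)$, to $V_j$ with $M=2^j$ and to $\dot V_j$ with $M=w_j^22^j$. This gives
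\[[V_j]\le C2^{j/2}p_j\quad(j\ge0),\qquad[\dot V_j]\le Cw_j2^{j/2}p_j\quad(j\ge1).\]
Let $q_n=\sum_j2^{-|n-j|/2}p_j$. Since $\alpha<1$, summing these bounds yields $[Y_n]\le C2^{n/2}q_n$ and $[\dot R_n]\le Cw_n2^{n/2}q_n$. By Young's inequality, $\sum_nq_n^2\le C\sum_jp_j^2\le C$. Therefore, for every integer $m\geq1$, there is $n\in\{m,\dots,2m\}$, which may depend on $T$, such that
\begin{align}\label{eq:goodscale}
[Y_n]^2\le C\,\frac{2^n}m,\qquad[\dot R_n]^2\le C\,\frac{w_n^22^n}m .
\end{align}
Below, $o_m(1)$ denotes a quantity that tends to $0$ as $m\to\infty$, uniformly in $T$. Note that $[\dot R_n]=o_m(1)$.

\paragraph{Step 3: Truncation of the slow part.}
Let $M=2^{n/2}m^{-1/4}$. Let $z$ be the continuous path that equals $\tau_M(R_n)$ on $[0,T]$, is affine on $[-1,0]$ and on $[T,T+1]$, and vanishes elsewhere. Then
\begin{align}\label{eq:z}
\|z\|_{L^2}^2\le M^2(T+2),\qquad\|\dot z\|^2_{L^2}\le\int_0^T|\dot R_n|^2\diff t+2M^2 .
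\end{align}
We compare $U=Y_n+R_n$ with $Y_n+z$ by means of \eqref{eq:stab1}. Since $k$ has compact support and integral zero, the term containing $k$ is at most $C+C\int_0^T|\dot R_n|$. For the term $\rho(U_t,Y_n(t)+z_t)$ there are three cases.
\begin{itemize}
\item If $|R_n(t)|\le M$, it vanishes.
\item If $|R_n(t)|>M$ and $|Y_n(t)|\le M/2$, both arguments have norm at least $M/2$. The term is then $o_m(1)$ by \eqref{eq:decay}.
\item By \eqref{eq:goodscale}, the set of $t\in[0,T]$ such that $|Y_n(t)|>M/2$ has $\nu$-mean length at most $Cm^{-1/2}T$, and $\rho$ is bounded.
\end{itemize}
Let $\zeta=\psi*z$, so that $\|\zeta-z\|_{L^2}\le\|\dot z\|_{L^2}$. Using \eqref{eq:stab2} to pass from $z$ to $\zeta$, we obtain
\begin{align}\label{eq:cap}
\EE_\nu\big|\Phi(U)-\Phi(Y_n+\zeta)\big|\le o_m(1)\,T+C_m\sqrt T .
\end{align}

Let $\|\cdot\|_n$ be the Cameron--Martin norm of $Y_n$. Since $(1+\omega^2)|\hat\psi(\omega)|^2$ is bounded and $w_n^\alpha=C2^{-n}$,
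\[\frac{|\hat\psi(\omega)|^2}{\sigma(\omega)\wedge2^n}\le C\big(2^{-n}+|\omega|^\alpha\big)\le C2^{-n}\Big(1+\frac{\omega^2}{w_n^2}\Big).\]
Together with \eqref{eq:goodscale} and \eqref{eq:z}, this gives
\begin{align}\label{eq:cost}
\EE_\nu\|\zeta\|_n^2\le Cm^{-1/2}T+C_m .
\end{align}

\paragraph{Step 4: Conclusion.}
For a deterministic path $\zeta$ and $p>1$, the Cameron--Martin formula and H\"older's inequality give
\[\log\EE e^{\Phi(Y_n+\zeta)}\le\frac1p\log\EE e^{p\Phi(Y_n)}+\frac{\|\zeta\|_n^2}{2(p-1)}\le TL_T(Y_n)+2(p-1)\|F\|_\infty T+\frac{\|\zeta\|_n^2}{2(p-1)} .\]
After optimising in $p$, the last two terms are at most $C\sqrt T\|\zeta\|_n$. Our path $\zeta$ is a function of $R_n$, which is independent of $Y_n$ under $\PP$. We apply the entropy inequality to the conditional law of $Y_n$ given $R_n$ under $\nu$, and then the chain rule for relative entropy. This gives
\[\EE_\nu\Phi(Y_n+\zeta)-\Ent(\nu|\PP)\le TL_T(Y_n)+C\sqrt T\,\EE_\nu\|\zeta\|_n .\]
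By \eqref{eq:gibbs}, \eqref{eq:cap} and \eqref{eq:cost},
\[L_T(U)\le\max_{m\le n\le2m}L_T(Y_n)+o_m(1)+C_m/\sqrt T .\]
Letting $T\to\infty$ and then $m\to\infty$ gives $\limsup_TL_T(U)\le\lim_n\ell_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GC}}

By \eqref{eq:approx}, we have $\PP(|S_T-\cA_T(U)|>\eta T)\le e^{(1-\lambda\eta)T}$ for large $T$, and likewise for $\widetilde S_T$. As $\lambda$ is arbitrary, Proposition \ref{prop:laplace} and \eqref{eq:transfer} show that $S_T$ and $\widetilde S_T$ are regular, with the same limiting functional $L$. Since $|\cA_T|\le CT$, the bound \eqref{eq:approx} also gives
\begin{align}\label{eq:moments}
\limsup_T\frac1T\log\EE e^{\lambda|S_T|}<\infty\qquad\text{for all }\lambda>0,
\end{align}
and likewise for $\widetilde S_T$. In particular $S_T/T$ and $\widetilde S_T/T$ are exponentially tight. By Bryc's theorem \cite[Theorems 4.4.2 and 4.4.10]{DZ}, an exponentially tight family whose Laplace functionals converge on $\mathcal F$ satisfies a large deviation principle with a good rate function $I$, and $L(F)=\sup(F-I)$.

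Let $F_{s,\lambda}=-\lambda(|\cdot-s|\wedge1)$. By lower semicontinuity, $-L(F_{s,\lambda})$ increases to $I(s)$ as $\lambda\to\infty$. Thus both families have the same rate function. If $J$ is convex with $\inf J=0$, then
\[-\sup(F_{s,\lambda}-J)=\lambda\wedge\inf_r\big(J(r)+\lambda|r-s|\big),\]
and the infimum is a convex function of $s$. Since $L\in\mathfrak C$, it follows that for $\lambda>I(s)\vee I(s')$ and $t\in[0,1]$,
\[-L(F_{ts+(1-t)s',\lambda})\le tI(s)+(1-t)I(s').\]
Hence $I$ is convex.

By \eqref{eq:moments} and Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the limit $e(\theta)$ exists for both families, is finite, and equals $\sup_s(-\theta s-I(s))$. Identity \eqref{eq:ES} gives $e(\theta)=e(1-\theta)$. By convex duality,
\[I(-s)=\sup_\theta\big(\theta s-e(\theta)\big)=\sup_\theta\big((1-\theta)s-e(\theta)\big)=s+I(s).\]
This completes the proof. \qed

\section{The shape of the rate function}\label{sec:shape}

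By stationarity, $\bar a=\EE\cA_T(U)/T$ does not depend on $T$. By \eqref{eq:approx} and Jensen's inequality, both $\EE S_T/T$ and $\EE\widetilde S_T/T$ lie within $1/\lambda$ of $\bar a$ for large $T$. Since $\lambda$ is arbitrary, the mean entropy production rate
\begin{align}\label{eq:ep}
\ep=\lim_{T\to\infty}\frac{\EE S_T}T=\lim_{T\to\infty}\frac{\Ent(\check Q_T|Q_T)}T\in[0,\infty)
\end{align}
exists, and $|\ep-\bar a|\le1/\lambda$.

\subsection{Zeros of the rate function}

\begin{theorem}\label{thm:shape}
Let $b$ satisfy the assumptions of Section \ref{sec:ep}, and let $\eta>0$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that for large $T$,
\[\PP\big(|S_T/T-\ep|>\eta\big)\le\exp\big(-c\,T^{1\wedge(2-2H)}\big).\]
In particular, if $H\le\frac12$, then $\ep$ is the only zero of $I$.
\item If $H>\frac12$ and $s\in[0,\ep]$, there is $C$ such that for large $T$,
\[\PP\big(|S_T/T-s|\le\eta\big)\ge\exp\big(-C\,T^{2-2H}\big).\]
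In particular, $I(s)=\max(-s,0)$ for $|s|\le\ep$, and $e(\theta)=0$ for $\theta\in[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\ep>0$, the powers of $T$ are optimal. For $H>\frac12$, $s\in[0,\ep)$ and small $\eta$, the two bounds match. For $H\le\frac12$, the symmetry gives $I(-\ep)=\ep$, so $I$ is finite on $[-\ep,\ep]$.
\end{remark}

\begin{proof}
Choose $k$ and $K$ from Proposition \ref{prop:approx} with $\lambda=8/\eta$. Then $|\bar a-\ep|\le\eta/8$, and for large $T$,
\begin{align}\label{eq:bad}
\PP\big(|S_T-\cA_T(U)|>\eta T/4\big)\le e^{-T}.
\end{align}

\paragraph{Proof of $(i)$.}
If $\varphi$ is supported in $[0,T]$, then $|\hat\varphi|^2\le T\|\varphi\|_{L^2}^2$. Splitting $\int|\hat\varphi|^2\sigma$ at $|\omega|=1/T$ shows that the covariance operator of $U$ on $L^2(0,T)$ has norm at most $CT^{(2H-1)\vee0}$. The functional $\cA^\circ_T$ is $C\sqrt T$-Lipschitz on $L^2(0,T)$. So Gaussian concentration gives, for large $T$,
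\[\PP\big(|\cA_T(U)-\bar aT|>\eta T/4\big)\le2\exp\big(-c\,T^{1\wedge(2-2H)}\big).\]
With \eqref{eq:bad}, this proves the bound. The large deviation upper bound then gives $I(\ep)=0$. When $H\le\frac12$, the lower bound gives $I(s)>0$ for $s\ne\ep$.

\paragraph{Proof of $(ii)$.}
Write $s=(1-t)\ep$ with $t\in[0,1]$. For $y\in\R^d$, let $\zeta=y\,(\psi*\one_{[0,tT]})$. Its norm $\|\zeta\|_U$ in the Cameron--Martin space of $U$ satisfies
\[\|\zeta\|_U^2\le C|y|^2\int\big(T^2\wedge\omega^{-2}\big)|\omega|^{2H-1}\diff\omega\le C|y|^2T^{2-2H}.\]
By additivity and \eqref{eq:stab2},
\[\big|\cA_T(U+\zeta)-\cA_{tT}(U+y)-\cA_{(1-t)T}(U_{tT+\cdot})\big|\le C(1+|y|).\]
By \eqref{eq:decay} and dominated convergence, we can fix $y$ so large that $\EE|\cA_{tT}(U+y)|\le\eta T/16$ for all $T$. Also, $\cA_{(1-t)T}(U_{tT+\cdot})/T$ converges in probability to $(1-t)\bar a$. Hence, for large $T$, the set of paths $E=\{|\cA_T/T-s|\le3\eta/4\}$ satisfies $\PP(U+\zeta\in E)\ge\frac12$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
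\[\PP(U\in E)\ge\tfrac14\,e^{-\|\zeta\|_U^2}.\]
Since $2-2H<1$, the claimed bound follows from \eqref{eq:bad}.

Thus $I=0$ on $[0,\ep]$, and \eqref{eq:GC} gives the values of $I$ on $[-\ep,0]$. Finally, $e\ge-I(0)=0$, while $e$ is convex and $e(0)=e(1)=0$.
\end{proof}

\subsection{Positivity of the mean entropy production}

\begin{theorem}\label{thm:positive}
Let $b$ satisfy the assumptions of Section \ref{sec:ep}. If $H\ne\frac12$ and $f$ is not constant, then $\ep>0$.
\end{theorem}

\begin{proof}
We assume that $\ep=0$ and show that $f$ is constant.

\paragraph{Step 1: $\check X$ has the law of $X$.}
For a path $x$, let $\mathsf n(x)$ be the distribution $\dot x-b(x)$. Let $\varphi^1,\dots,\varphi^m\in\mathcal C_c^\infty((0,\ell);\R^d)$ have integral zero, let $F$ be bounded and Lipschitz on $\R^m$, and set
\[\Theta_T(x)=\int_0^{T-\ell}F\Big(\big(\mathsf n(x)(\varphi^i(\cdot-t))\big)_{i\le m}\Big)\diff t,\qquad\bar F=\EE F\big((N(\varphi^i))_{i\le m}\big).\]
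On $(0,T)$ we have $\mathsf n(X^T)=N$. The functions $|\hat\varphi^i|^2|\omega|^{1-2H}$ are bounded, so $\Theta_T(X^T)$ is $C\sqrt T$-Lipschitz in $N$ along $\cH$. By Gaussian concentration,
\[\log\EE e^{\lambda\Theta_T(X^T)}\le\lambda(T-\ell)\bar F+C\lambda^2T,\qquad\lambda\in\R .\]
The entropy inequality then gives
\[\lambda\,\EE\Theta_T(\vartheta X^T)\le\lambda(T-\ell)\bar F+C\lambda^2T+\Ent(\check Q_T|Q_T).\]
Divide by $T$ and let $T\to\infty$, using \eqref{eq:close}, \eqref{eq:ep} and stationarity. Letting $\lambda\to0$ from both sides, we obtain $\EE F((\mathsf n(\check X)(\varphi^i))_{i\le m})=\bar F$.

So $\mathsf n(\check X)$ and $N$ have the same law on test functions of integral zero. Now $\mathsf n(\check X)$ is the reflection of $N-2\dot X$. Hence both $\mathsf n(\check X)$ and $N$, tested against $\ell^{-1}\psi(\cdot/\ell)$, tend to $0$ in $L^2(\PP)$ as $\ell\to\infty$. Subtracting multiples of these functions removes the restriction on the integral.

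Thus $\check X$ solves \eqref{eq:sde} driven by an fBm. By \eqref{eq:contractive}, two solutions on $\R$ with the same noise and bounded first moments coincide. Therefore $\check X$ has the law of $X$.

\paragraph{Step 2: An identity for shifts of the path.}
For $h\in\mathcal C_c^\infty(\R;\R^d)$, set $f_h=f(X+h)-f(X)$ and $n_h=\dot h+Ah-f_h$. The path $X+h$ is the solution associated with the noise $N+n_h$. The process $n_h$ is adapted, and Lemma \ref{lem:CM} applies to it after a time translation. By Girsanov's theorem,
\[\mathcal E_h(X)=\exp\big(-\delta(n_h)-\tfrac12\|n_h\|^2\big)\]
is the density of the law of $X-h$ with respect to the law of $X$. If $h$ and $l$ have disjoint supports, then $n_{h+l}=n_h+n_l$, and so
\[\frac{\mathcal E_{h+l}}{\mathcal E_h\,\mathcal E_l}=\exp\big(-\langle n_h,n_l\rangle\big).\]
By Step 1, $\mathcal E_h(X)=\mathcal E_{\check h}(\check X)$ almost surely. Replacing $(X,h)$ by $(\check X,\check h)$ turns $n_h$ into the reflection of $-\dot h+Ah-f_h$. It follows that
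\[\langle\dot h+Ah-f_h,\ \dot l+Al-f_l\rangle=\langle-\dot h+Ah-f_h,\ -\dot l+Al-f_l\rangle .\]
As $A$ is symmetric, $\langle\dot h,Al\rangle+\langle Ah,\dot l\rangle=0$. We are left with
\begin{align}\label{eq:cross}
\int\Lambda\dot h\cdot f_l\diff t+\int\Lambda\dot l\cdot f_h\diff t=0\qquad\text{almost surely.}
\end{align}

\paragraph{Step 3: Conclusion.}
On a compact interval, the support of the law of $X$ is invariant under smooth shifts, so it contains every continuous path. By continuity, \eqref{eq:cross} holds with $X$ replaced by any continuous path.

Let $\chi_1,\chi_2$ be nonzero, nonnegative smooth functions supported in disjoint compact intervals. Take a path that equals $x$ on the support of $\chi_1$ and $y$ on that of $\chi_2$. Take $h=\epsilon\chi_1p$ and $l=\epsilon\chi_2q$ with $p,q\in\R^d$. Divide \eqref{eq:cross} by $\epsilon^2$ and let $\epsilon\to0$. Since $\int\chi_1\Lambda\dot\chi_2=-\int\chi_2\Lambda\dot\chi_1$, we get
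\[\Big(\int\chi_2\,\Lambda\dot\chi_1\diff t\Big)\,\big(p\cdot Df(y)q-q\cdot Df(x)p\big)=0 .\]
By \eqref{eq:kernel}, the first factor equals $\pm2Hc_H\iint\chi_2(t)\chi_1(r)|t-r|^{-1-2H}\diff r\diff t$, which is nonzero because $H\neq\frac12$. Hence $Df(y)=Df(x)^{\mathsf T}$ for all $x$ and $y$. So $f$ is affine and, being bounded, constant.
\end{proof}

We end with the application announced in the Introduction. Let $\mathrm{err}_T$ be the smallest probability of error of a test between $Q_T$ and $\check Q_T$, when each has prior probability $\frac12$.

\begin{corollary}\label{cor:test}
We have $\lim_T\frac1T\log\mathrm{err}_T=-I(0)$. If $f$ is not constant, then $I(0)>0$ for $H<\frac12$, and $I(0)=0<\ep$ for $H>\frac12$.
\end{corollary}

\begin{proof}
By the Neyman--Pearson lemma and Proposition \ref{prop:exact}, $\mathrm{err}_T=\frac12\EE[1\wedge e^{-\widetilde S_T}]$. By Varadhan's lemma, its exponential rate of decay is $\inf_s(I(s)+s\vee0)$, which equals $\inf_{s\le0}I(s)$ by \eqref{eq:GC}. This infimum is $I(0)$, because $I$ is convex and vanishes at $\ep\ge0$. The remaining claims follow from Theorems \ref{thm:shape} and \ref{thm:positive}.
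\end{proof}

\end{document}
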